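\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFK}{\widehat{CFK}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\spn}{\mathrm{spn}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title[Estimates for Turaev's function]{Floer homology estimates for Turaev's function on the homology of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every closed oriented 3-manifold $M$, we bound Turaev's function $\theta$ on $H_2(M;\Qq/\Zz)$ from below by an interleaving distance between Heegaard Floer modules. The bound dominates Turaev's torsion estimates and the correction term estimate of Ni and Wu, and can exceed them by any amount. For compact $M$, we prove that $\theta$ agrees with the Thurston norm on the ball of radius $1/2$ and that $\min(\theta,1)$ is Lipschitz. Both constants are optimal. The function $\theta$ is not determined by Heegaard Floer homology and need not be continuous.
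\end{abstract}

\maketitle

\section{Introduction}

Turaev \cite{tu} extended the idea of the Thurston semi-norm to homology with coefficients in $\Qq/\Zz$. His function $\theta$ assigns to $x\in H_2(M;\Qq/\Zz)$ the infimum of the normalized complexities of folded surfaces representing $x$ in the 3-manifold $M$. Minimizing $\theta$ over the fibers of the boundary homomorphism $d_M:H_2(M;\Qq/\Zz)\to H_1(M)$ gives a function $\Theta$, which measures the least rational genus of a knot in a torsion homology class.

The main results of \cite{tu} bound $\theta(x)$ from below using abelian torsions. These bounds are always smaller than $1$, and they vanish when $u=d_M(x)$ is zero. For rational homology spheres, Ni and Wu \cite{nw} found an independent bound in terms of correction terms:
\begin{equation}\label{NW}
\theta(x)\geq \max_{\s\in\Spinc(M)}\,\vert d(M,\s)-d(M,\s+u)\vert-1 .
\end{equation}
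It computes $\theta$ for lens spaces, but is sometimes weaker than Turaev's. See \cite{wy} for another proof and a 4-dimensional version, and \cite{ho} for a related function with $\Zz/p$ coefficients. Ni and Wu suggested that Floer homology should also improve the torsion estimate when $b_1(M)>0$.

We prove one inequality, $\theta(x)\geq\beta(x)$, valid for all closed oriented $M$. The number $\beta(x)$ measures how far the graded modules $HF^+(M,\s)$ and $HF^+(M,\s+u)$ are from being isomorphic. It is at least as large as both of Turaev's bounds and the bound \eqref{NW}. It is unbounded on a family with $H_1(M)=\Zz/2$ where those bounds are at most $1/2$. It is also unbounded, and asymptotically exact, on a family with $H_1(M)=\Zz$ where the torsion bound is zero.

Small values of $\theta$ can be described more precisely. Let $M$ be compact, let $\Vert\cdot\Vert$ be the Thurston semi-norm on $H_2(M;\Qq)$, and let $j$ denote reduction modulo $\Zz$. We show that
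$$\min(\Vert y\Vert,\,1-\Vert y\Vert)\leq\theta(j(y))\leq\Vert y\Vert .$$
Thus $\theta(j(y))=\Vert y\Vert$ whenever $\Vert y\Vert\leq 1/2$, and the constant $1/2$ cannot be increased. We also show that $\min(\theta,1)$ is Lipschitz.

The ideal result would be an exact formula for $\theta$ in terms of Floer homology, as proposed in \cite{tu}. No such formula exists: there are manifolds with isomorphic graded Floer modules whose functions $\theta$ differ by arbitrarily large amounts. We answer three further questions from \cite{tu}. The infimum defining $\theta$ is attained, its values are rational, and $\theta$ can be discontinuous. Our discontinuous example has non-empty boundary.

Section \ref{s:knots} expresses $\theta$ through knot exteriors, and Section \ref{s:floer} prepares the Floer theory. The inequality $\theta\geq\beta$ is proved in Section \ref{s:below}. Small values are treated in Section \ref{s:small}, examples in Section \ref{s:ex}, and remaining questions in Section \ref{s:misc}.

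All 3-manifolds are compact, connected and oriented. Ordinary homology is integral unless stated otherwise, and Floer homology is taken over $\Ff=\Zz/2$.

\section{Knots and the function $\theta$}\label{s:knots}

\subsection{Presentations}
For a compact surface $S$, let $\chi_-(S)$ be the sum of the numbers $\max(-\chi,0)$ over its components. A {\it simple folded surface} $X\subset M$ is an oriented surface away from a knot $K$, along which several sheets meet, such that $\partial X=i_XK$ as a chain, with $i_X\geq1$. The chain $X/i_X$ represents a class in $H_2(M;\Qq/\Zz)$. By definition, $\theta(x)$ is the infimum of $\chi_-(X)/i_X$ over all $X$ representing $x$, where $\chi_-(X)$ is computed after cutting $X$ along $K$.

Let $K$ be an oriented knot in the interior of $M$ with $[K]$ of finite order. Denote its tubular neighborhood by $\nu K$, its exterior by $E$, and its meridian by $\mu$. Let $\Vert\cdot\Vert_K$ be the Thurston semi-norm on
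$$H_2(E,\partial\nu K;\Qq)=H_2(M,K;\Qq)\supset H_2(M;\Qq).$$
It takes integer values on integral classes. By attaching disks and annuli, which does not increase $\chi_-$, we can make the boundary of a surface in $(E,\partial\nu K)$ consist of coherently oriented essential curves. A surface representing $y\in H_2(M)$ then becomes closed. Hence
\begin{equation}\label{easy}
\Vert y\Vert\leq\Vert y\Vert_K\qquad\text{for } y\in H_2(M;\Qq).
\end{equation}

A {\it presentation} of $x\in H_2(M;\Qq/\Zz)$ is a pair $(K,\phi)$, where $\phi\in H_2(M,K;\Qq)$ satisfies $\partial\phi=[K]\in H_1(K;\Qq)$ and reduces modulo $\Zz$ to the image of $x$ under the injection $H_2(M;\Qq/\Zz)\to H_2(M,K;\Qq/\Zz)$. Then $K$ represents $d_M(x)$. We call $\Vert\phi\Vert_K$ the {\it norm} of the presentation. For a fixed knot, this description of the rational genus is used in \cite{cg}.

\begin{lemma}\label{pres}
The number $\theta(x)$ is the least norm of a presentation of $x$, and it is realized by a simple folded surface. If $nx=0$, then $n\,\theta(x)\in\Zz$.
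\end{lemma}

\begin{proof}
A simple folded surface $X$ representing $x$ gives the presentation $(K,X/i_X)$, of norm at most $\chi_-(X)/i_X$. Conversely, let $(K,\phi)$ be a presentation and let $nx=0$, $n\geq1$. Then $n\phi$ is integral, so $n\Vert\phi\Vert_K\in\Zz$. Replacing $n$ by a multiple, assume $n\geq3$. Take a norm-minimizing surface for $n\phi$ with coherently oriented essential boundary, and extend it radially across $\nu K$. This gives a simple folded surface representing $x$, with $i_X=n$ and $\chi_-(X)=n\Vert\phi\Vert_K$. Thus $\theta(x)$ is the infimum of the norms. As these have bounded denominators, it is a minimum.
\end{proof}

\subsection{Classes of order two}\label{two}
Identify $H_2(M;\Ff)$ with the 2-torsion of $H_2(M;\Qq/\Zz)$. A closed connected non-orientable surface $\Sigma\subset M$ becomes orientable when cut along a simple curve dual to $w_1(\Sigma)$. Hence $[\Sigma]$ has a presentation of norm at most $\chi_-(\Sigma)/2$ whose knot lies on $\Sigma$. Conversely, let $2x=0$. The construction above with $n=2$ represents $x$ by a closed surface containing $K$ which, cut along $K$, is orientable and has $\chi_-=2\theta(x)$.

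\section{Floer homology and interleavings}\label{s:floer}

In this section and the next, $M$ is closed, $x\in H_2(M;\Qq/\Zz)$, and $u=d_M(x)$.

\subsection{Preliminaries}
For $\s\in\Spinc(M)$, let $H(\s)$ be the $\Ff[U]$-module $HF^+(M,\s)$. Let $m_\s\geq0$ be the (even) generator of the group $\langle c_1(\s),H_2(M)\rangle$. The set $P(\s)$ of homotopy classes of non-singular vector fields in $\s$ is a torsor over $\Zz/m_\s\Zz$. Huang and Ramos \cite{hr} showed that $H(\s)$ is graded by $P(\s)$, with $U$ of degree $-2$. There is also a $\Zz/2$-grading, which we call {\it parity}. It is given by intersection signs in a Heegaard diagram and does not involve the base point \cite[Section 2]{fjr}.

If $m_\s\neq0$, then $H(\s)$ is finite dimensional. If $m_\s=0$, it is bounded below, finite dimensional in each degree, and non-zero; see \cite{os1,li}. Only finitely many $H(\s)$ are non-zero. The adjunction inequality \cite[Theorem 7.1]{os1} states that
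\begin{equation}\label{adj}
H(\s)\neq0\ \Longrightarrow\ \vert\langle c_1(\s),y\rangle\vert\leq\Vert y\Vert\quad\text{for all } y\in H_2(M;\Qq).
\end{equation}

\subsection{Comparison of degrees}
The class $x$ allows us to subtract a degree $v'\in P(\s+u)$ from a degree $v\in P(\s)$. Represent $v,v'$ by generic unit fields $V,V'$. The sets $L_\pm=\{V'=\pm V\}$ are disjoint links, oriented by the Pontryagin construction. The link $L_-$ represents $u$, and $L_+$ is dual to $\pm c_1(\s)$ modulo torsion. Choose a rational 2-chain $C$ with $\partial C=L_-$ which represents $x$ modulo $\Zz$, and set
$$D_x(v,v')=C\cdot L_+\in\Qq/m_\s\Zz .$$
This is well defined. Indeed, generic homotopies of $V,V'$ sweep out disjoint cobordisms of $L_+$ and $L_-$. Two choices of $C$, joined by the cobordism of $L_-$, form a rational cycle whose class vanishes modulo $\Zz$. That class is integral, so its intersection with $L_+$ lies in $m_\s\Zz$.

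For $x=0$ we recover the Hopf invariant; for $m_\s=0$ compare \cite{le}. The action of $\Zz$ on vector fields is supported in a ball. Therefore, as for the Hopf invariant, the orientation convention for $L_+$ can be fixed so that
$$D_x(v+k,v'+l)=D_x(v,v')+k-l\qquad(k,l\in\Zz).$$
Taking $V'$ close to $V$, we obtain for $y\in H_2(M;\Qq)$ and $v\in P(\s)$
\begin{equation}\label{diag}
D_{j(y)}(v,v)=\pm\langle c_1(\s),y\rangle .
\end{equation}

\subsection{Knot Floer homology}
Let $(K,\phi)$ present $x$. Choose a weakly admissible Heegaard diagram of $(M,K)$ with base points $w,z$; see \cite{os4,nw}. Since $u$ has finite order, periodic domains have equal multiplicities at $w$ and $z$. A generator $\p$ determines structures $\s_w(\p)$ and $\s_z(\p)=\s_w(\p)+u$, degrees $\gr_w\p$ and $\gr_z\p$, and a relative $\Spinc$-structure $\xi(\p)$ lying over $\s_w(\p)$.

We use the standard normalization of $c_1(\xi)\in H^2(M,K)$ for which the support of $\HFK$ is symmetric about zero. The {\it Alexander grading} is
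$$A(\xi)=\tfrac12\langle c_1(\xi),\phi\rangle,\qquad A(\p)=A(\xi(\p)).$$
A Whitney disk from $\p$ to $\q$ satisfies $A(\p)-A(\q)=n_z-n_w$. The function $A$ maps the relative structures over $\s$ bijectively onto a coset $\kappa_x(\s)\in\Qq/\Zz$. For $a\in\kappa_x(\s)$, write $\CFK(\s,a)$ and $\HFK(\s,a)$ for the corresponding complex and its homology. With a sign depending only on conventions,
\begin{equation}\label{affine}
\kappa_x(\s+h)=\kappa_x(\s)\pm h\cdot x\qquad(h\in H_1(M)).
\end{equation}

For $\psi\in H_2(M,K;\Qq)$ with $\partial\psi=k[K]$, we have
\begin{equation}\label{width}
\max\,\{\,\vert\langle c_1(\xi),\psi\rangle\vert : \HFK(\xi)\neq0\,\}\leq\Vert\psi\Vert_K+\vert k\vert ,
\end{equation}
with equality if $E$ is irreducible and is not a solid torus. For irreducible $E$ this is \cite[Theorem 4]{fjr}, applied with two meridional sutures; its proof is valid over $\Ff$. In general $E$ is the connected sum of an irreducible knot exterior and a closed manifold, and the inequality follows from the K\"unneth formula and \eqref{adj}.

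\begin{lemma}\label{degree}
Every generator satisfies $D_x(\gr_w\p,\gr_z\p)=2A(\p)$. The function $\kappa_x$ is independent of the presentation of $x$.
\end{lemma}

\begin{proof}
In \cite{hr}, a field $V_w$ representing $\gr_w\p$ is obtained from a gradient-like field adapted to the diagram. One makes standard modifications in balls around the trajectories through the coordinates of $\p$ and through $w$. The field $V_z$ is defined likewise. The trajectories through $w$ and $z$ form $K$. Hence $V_w=V_z$ on $E$, where this field represents $\xi(\p)$. Identify $\nu K$ with $S^1\times D^2$ using an arbitrary longitude $\lambda$. There the pair $(V_w,V_z)$ may be taken to be a fixed model.

Perturb the model, once and for all, so that $L_\pm$ are cut out transversely and miss $\partial\nu K$. Extend the perturbation over $E$. Then $L_-$ is a fixed link in $\nu K$ homologous to $K$, and $L_+\cap E$ is the zero set of a section of $V_w^\perp$ with fixed boundary values. Choose $C$ so that its part in $E$ represents $\phi$. Its trace on $\partial\nu K$ has class $\lambda-\ell\mu$ for some $\ell\in\Qq$.

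The contribution of $E$ to $C\cdot L_+$ is the value on $\phi$ of a relative Euler class of $V_w^\perp$. It equals $\pm2A(\p)$ plus a term comparing two fixed trivializations on $\partial\nu K$. That term and the contribution of $\nu K$ depend only on $\ell$, and do so affinely. Hence
$$C\cdot L_+=\pm2A(\p)+c+c'\ell,$$
with a universal sign and universal constants $c,c'$. For a knot in $S^3$, the left side is the difference of the two Maslov gradings, which is $2A(\p)$. The trefoil, with two different longitudes, shows that the sign is $+$ and $c=c'=0$.

By \eqref{affine}, it suffices to check the second claim for one $\s$ with $m_\s=0$. The modules $H(\s)$ and $H(\s+u)$ are then non-zero, so they determine parity functions on $P(\s)$ and $P(\s+u)$. The degrees $\gr_w\p$ and $\gr_z\p$ have equal parity. Thus $\kappa_x(\s)=\frac12D_x(v,v')+\Zz$ for any $v,v'$ of equal parity.
\end{proof}

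\subsection{Interleavings}
Let $s\leq t$ belong to $\kappa_x(\s)$. An {\it $(s,t)$-interleaving at $\s$} is a pair of $\Ff[U]$-linear maps
$$f:H(\s)\to H(\s+u),\qquad g:H(\s+u)\to H(\s)$$
with the following properties:
\begin{itemize}
\item both $gf$ and $fg$ are multiplication by $U^{t-s}$;
\item $f$ takes degree $v$ to the degree $v'$ such that $D_x(v,v')=2t$;
\item $g$ takes degree $v'$ to the degree $v$ such that $D_x(v,v')=2s$.
\end{itemize}
By Lemma \ref{degree}, this notion involves no choice of knot, and $f,g$ preserve parity. It is adapted from the theory of persistence modules \cite{cc}. Maps composing to a power of $U$ were used to bound unknotting numbers in \cite{ae}.

\begin{lemma}\label{inter}
Let $s\leq t$ belong to $\kappa_x(\s)$, and suppose that $\HFK(\s,a)=0$ for $a\notin[s,t]$. Then there is an $(s,t)$-interleaving at $\s$. If moreover $t-s\leq1$ and $H(\s)=H(\s+u)=0$, then $\HFK(\s,a)=0$ for all $a$.
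\end{lemma}

\begin{proof}
We use the large surgery complexes of \cite{os4}. For $b\in\kappa_x(\s)$, let $C_b$ have as basis the pairs $[\p,i]$ with $\s_w(\p)=\s$, $i\in\Zz$ and $i\geq\min(0,b-A(\p))$. A holomorphic disk from $\p$ to $\q$ contributes $[\q,i-n_w]$ to $\partial[\p,i]$, and $U[\p,i]=[\p,i-1]$. Pairs outside the allowed range are read as zero. There are surjective chain maps
\begin{align*}
\mathsf v_b&:C_b\to CF^+(M,\s),&[\p,i]&\mapsto[\p,i],\\
\mathsf h_b&:C_b\to CF^+(M,\s+u),&[\p,i]&\mapsto[\p,i+A(\p)-b],
\end{align*}
whose targets are computed with $w$ and $z$ respectively. The kernel of $\mathsf v_b$ has a finite filtration whose quotients are $a-b$ copies of $\CFK(\s,a)$ for each $a>b$. The kernel of $\mathsf h_b$ has one with $b-a$ copies for each $a<b$. Hence $\mathsf v_t$ and $\mathsf h_s$ are quasi-isomorphisms.

Give $[\p,i]\in C_b$ the two degrees $\gr_w\p+2i$ and $\gr_z\p+2(i+A(\p)-b)$. They are preserved by $\mathsf v_b$ and $\mathsf h_b$ respectively. By Lemma \ref{degree}, the value of $D_x$ on them is $2b$. Consider the surjective chain maps
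$$\pi:C_s\to C_t,\ [\p,i]\mapsto[\p,i],\qquad \rho:C_t\to C_s,\ [\p,i]\mapsto[\p,i-t+s].$$
Both composites equal $U^{t-s}$. The map $\pi$ preserves the first degree and $\rho$ preserves the second. So the maps $f=\mathsf h_s\,\rho\,\mathsf v_t^{-1}$ and $g=\mathsf v_t\,\pi\,\mathsf h_s^{-1}$ on homology form an $(s,t)$-interleaving.

For the last claim we may assume $t=s+1$. Both $C_s$ and $C_t$ are acyclic, and hence so are $\ker\pi$ and $\ker\rho$. The first kernel is filtered by one copy of $\CFK(\s,a)$ for each $a\geq t$, so its homology is $\HFK(\s,t)$. Similarly, the homology of the second is $\HFK(\s,s)$.
\end{proof}

\section{Estimates from below}\label{s:below}

\subsection{The interleaving estimate}
Let $\beta(x)$ be the least $r\geq0$ such that at every $\s\in\Spinc(M)$ there is an $(s,t)$-interleaving with
$$-\frac{1+r}2\leq s\leq t\leq\frac{1+r}2 .$$
Only the finitely many $\s$ with $H(\s)\oplus H(\s+u)\neq0$ impose a condition.

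\begin{thm}\label{main}
For every closed oriented 3-manifold $M$ and every $x\in H_2(M;\Qq/\Zz)$,
$$\theta(x)\geq\beta(x).$$
\end{thm}

\begin{proof}
By Lemma \ref{pres}, $x$ has a presentation of norm $r=\theta(x)$. By \eqref{width}, $\HFK(\s,a)=0$ for $\vert a\vert>(1+r)/2$. The interval $\vert a\vert\leq(1+r)/2$ has length at least $1$, so it meets $\kappa_x(\s)$. Apply Lemma \ref{inter} to the least and the greatest point of the intersection.
\end{proof}

Consequently, $\Theta(u)$ is at least the infimum of $\beta$ on $d_M^{-1}(u)$.

\subsection{Comparison with the earlier estimates}
For $\alpha\in\Qq[H_1(M)]$, let $\spn_x(\alpha)$ be the least length of an arc in $\Qq/\Zz$ containing $h\cdot x$ for all $h$ in the support of $\alpha$. Theorems 4.1 and 5.1 of \cite{tu} say that $\theta(x)\geq\spn_x(\alpha_u)$. Here $\alpha_u=(u-1)\,\tau(M)$ if $b_1(M)\geq1$, where $\tau$ is the maximal abelian torsion. If $b_1(M)=0$, then $\alpha_u$ is the element denoted $a_e(u)$ in \cite{tu}.

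We use the description of $\alpha_u$ given in the proofs of those theorems. Let $E$ be the exterior of any knot representing $u$. Up to sign and translation, $\alpha_u$ is the image in $\Qq[H_1(M)]$ of $\tau(E)$ when $b_1(M)\geq1$, and of the polynomial part of $\tau(E)$ when $b_1(M)=0$.

\begin{thm}\label{compare}
We have $\beta(x)\geq\spn_x(\alpha_u)$. If $b_1(M)=0$, then $\beta(x)$ is also at least the right side of \eqref{NW}.
\end{thm}

\begin{proof}
Set $r=\beta(x)$. For the first claim we may assume $r<1$. Fix any presentation of $x$ and put $\chi_{\s,a}=\chi(\HFK(\s,a))$. The sum $\sigma=\sum_a\chi_{\s,a}$ is $1$ if $b_1(M)=0$ and $0$ otherwise. By \cite[Theorem 1]{fjr}, the $\chi_{\s,a}$ are the coefficients of $(1-\mu)\,\tau(E)$, up to sign and translation. So $\tau(E)$ expands as a series with coefficients $\sum_{a<b}\chi_{\s,a}$, indexed by $\s$ and $b\in\kappa_x(\s)+\frac12$. Its center of symmetry is $b=0$.

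Let $\eta(b)$ be $0$, $\frac12$ or $1$ according as $b$ is negative, zero or positive. When $\sigma=1$, the polynomial part is obtained by subtracting the symmetric polar part, whose coefficients are $\eta(b)$; see \cite[Section II.4.5]{tb}. Identify $H_1(M)$ with $\Spinc(M)$ by a suitable translation. In both cases, the coefficient of $\alpha_u$ at $\s$ is then
\begin{equation}\label{coef}
\pm\sum_b\Big(\sum_{a<b}\chi_{\s,a}-\sigma\,\eta(b)\Big).
\end{equation}

Suppose that $\kappa_x(\s)$ contains a number $s$ with $\vert s\vert<(1-r)/2$. Then $\eta(b)$ is $1$ for $b>s$ and $0$ for $b<s$, so \eqref{coef} equals $\pm\sum_a(s-a)\chi_{\s,a}$. We show that this sum vanishes. No other point of $\kappa_x(\s)$ has absolute value at most $(1+r)/2$. Hence there is an $(s,s)$-interleaving, and $f:H(\s)\to H(\s+u)$ is an isomorphism preserving parity. The exact sequences of $\mathsf v_s$ and $\mathsf h_s$ give
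\begin{align*}
\chi(H_*(C_s))-\chi(H(\s))&=\sum_{a>s}(a-s)\chi_{\s,a},\\
\chi(H_*(C_s))-\chi(H(\s+u))&=\sum_{a<s}(s-a)\chi_{\s,a}.
\end{align*}
If $m_\s=0$, we compute these Euler characteristics in degrees at most $v$ and $v'$, where $v$ is large and $D_x(v,v')=2s$. The two truncations agree on $C_s$ and correspond under $f$. In all cases the left sides are equal, so \eqref{coef} is zero.

Thus $\kappa_x$ maps the support of $\alpha_u$ into the arc $[\frac{1-r}2,\frac{1+r}2]$. By \eqref{affine}, $\spn_x(\alpha_u)\leq r$.

Now let $b_1(M)=0$, with $r$ arbitrary. The two absolute $\Qq$-gradings of a generator differ by $2A$ \cite[Sections 3 and 4]{nw}. By Lemma \ref{degree}, $D_x$ is therefore the difference of the $\Qq$-gradings. The maps of an $(s,t)$-interleaving restrict to surjections between the towers $\bigcap_kU^kH(\s)$ and $\bigcap_kU^kH(\s+u)$. The lowest degrees of these towers are the correction terms. Hence
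$$-(1+r)\leq2s\leq d(M,\s)-d(M,\s+u)\leq2t\leq1+r.\qedhere$$
\end{proof}

\subsection{The contribution of reduced homology}
Put $H_\red(\s)=H(\s)/\bigcap_kU^kH(\s)$. Call a homogeneous element {\it primitive} if it is not divisible by $U$.

\begin{lemma}\label{bars}
Suppose that $H_\red(\s)$ has a direct summand $\Ff[U]/U^\ell$ generated in degree $v$. Suppose also that, whenever $H_\red(\s+u)$ has a primitive element of degree $v'$, all representatives of $D_x(v,v')$ have absolute value at least $\delta$. Then $\beta(x)\geq\min(\ell,\delta)-1$.
\end{lemma}

\begin{proof}
Take an $(s,t)$-interleaving at $\s$ with $2\vert s\vert,2\vert t\vert\leq1+\beta(x)$. It descends to the reduced modules. Set $k=t-s\leq1+\beta(x)$. If $k\geq\ell$, we are done. Otherwise, for the generator $h$ of the summand, $gf(h)=U^kh$ is not divisible by $U^{k+1}$. So $f(h)=U^ih'$ with $h'$ primitive and $0\leq i\leq k$. Then $D_x(v,\deg h')$ is represented by $2t-2i\in[2s,2t]$, whence $\delta\leq1+\beta(x)$.
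\end{proof}

\section{Small values and continuity}\label{s:small}

Here $M$ may have boundary.

\subsection{Presentations of norm less than one}
The next lemma is close to results obtained by sutured manifold theory under additional hypotheses on $M$ and $E$. See Baker and Taylor \cite[Theorem 3.1]{bt} and the work of Gabai, Scharlemann, Lackenby and Taylor cited there.

\begin{lemma}\label{keep}
If $(K,\phi)$ is a presentation of norm less than $1$, then $\Vert y\Vert_K=\Vert y\Vert$ for all $y\in H_2(M;\Qq)$.
\end{lemma}

\begin{proof}
By \eqref{easy}, we need only show $\Vert y\Vert_K\leq\Vert y\Vert$ for integral $y$. If $\partial\nu K$ is compressible in $E$, then $K$ lies in a summand of $M$ which is a lens space or $S^3$, and the claim is clear. Assume that it is incompressible.

Let $M$ be closed. The semi-norms are additive under connected sum, so we may assume that $E$ is irreducible. By \eqref{width}, there is $\xi$ with $\HFK(\xi)\neq0$ and $\Vert y\Vert_K=\vert\langle c_1(\s),y\rangle\vert$, where $\s$ underlies $\xi$. Also by \eqref{width}, the group $\HFK(\s,a)$ vanishes for $\vert a\vert\geq1$. This leaves at most two consecutive values of $a$. By Lemma \ref{inter}, one of $H(\s)$ and $H(\s+[K])$ is non-zero. As $[K]$ has finite order, \eqref{adj} gives $\Vert y\Vert_K\leq\Vert y\Vert$.

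Now let $\partial M\neq\emptyset$. Let $Z$ be the double of $E$ along $\partial M$. Its boundary consists of $\partial\nu K$ and a second torus $T'$. Both are incompressible, since $Z$ folds onto $E$. Form a closed manifold $\widehat M\supset M$ by gluing $\nu K$ to the first torus and a trefoil exterior to $T'$. Norms do not increase under the inclusion $M\subset\widehat M$. By the closed case, $y$ is represented by a closed surface $S\subset\widehat M-\nu K$ with $\chi_-(S)\leq\Vert y\Vert$.

After compressions, $S$ meets $T'$ in essential curves, so $\chi_-(S\cap Z)\leq\chi_-(S)$. The boundary of $S\cap Z$ is null-homologous in $T'$. Close it up with annuli and fold $Z$ onto $E$. We obtain a closed singular surface in $E$ representing $y\in H_2(M,K)$, with $\chi_-\leq\Vert y\Vert$. Singular and embedded surfaces define the same semi-norm on $H_2(E)$ \cite[Corollary 6.18]{ga}. Hence $\Vert y\Vert_K\leq\Vert y\Vert$.
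\end{proof}

\subsection{The function $\theta$ below the value one}

\begin{thm}\label{small}
Let $M$ be a compact oriented 3-manifold and set $\theta_1=\min(\theta,1)$. For all $x\in H_2(M;\Qq/\Zz)$ and $y\in H_2(M;\Qq)$,
\begin{gather}
\vert\theta_1(x+j(y))-\theta_1(x)\vert\leq\Vert y\Vert,\label{lip}\\
\min(\Vert y\Vert,\,1-\Vert y\Vert)\leq\theta(j(y))\leq\Vert y\Vert .\label{half}
\end{gather}
In particular, $\theta_1$ is continuous, and $\theta(j(y))=\Vert y\Vert$ if $\Vert y\Vert\leq1/2$.
\end{thm}

\begin{proof}
If $\theta(x)<1$, take a presentation $(K,\phi)$ of norm $\theta(x)$. Then $(K,\phi+y)$ presents $x+j(y)$, and Lemma \ref{keep} gives $\theta_1(x+j(y))\leq\theta_1(x)+\Vert y\Vert$. This inequality is trivial if $\theta(x)\geq1$. By symmetry we get \eqref{lip}.

The upper bound in \eqref{half} is \cite[Lemma 3.1]{tu}. For the lower bound, let $(K,\phi)$ present $j(y)$ with norm $r=\theta(j(y))$, and suppose that $r<1-\Vert y\Vert$. By Lemma \ref{keep},
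$$\Vert\phi-y\Vert_K\leq r+\Vert y\Vert<1 .$$
The class $\phi-y$ is integral, so its norm is zero. Therefore $r=\Vert y\Vert_K=\Vert y\Vert$.
\end{proof}

Thus $\theta$ determines the Thurston semi-norm on $H_2(M;\Qq)$. Conversely, for closed $M$, Floer homology determines $\theta$ near zero by \cite{os5}.

\section{Examples}\label{s:ex}

\subsection{Surgeries on torus knots}
Let $J$ be the positive $(2,2g+1)$ torus knot. For $k\geq0$, set $V_k=\max(0,\lceil(g-k)/2\rceil)$ and $V_{-k}=V_k+k$.

1. Let $M$ be the $0$-surgery on $J$, let $F$ generate $H_2(M)$, and let $x=j(F/n)$ with $n\geq2$. Turaev's bound is $0$, and \eqref{NW} does not apply. If $\langle c_1(\s),F\rangle=2k>0$, then $H(\s)=\Ff[U]/U^{V_k}$ by \cite[Sections 7 and 8]{os2}. By \eqref{diag}, $D_x(v,v)=\pm2k/n$ modulo $2k$. Take $g=(n+4)m$ and $k=nm$ with $m\geq1$. Lemma \ref{bars} applies with $\ell=\delta=2m$. Since $\Vert F\Vert\leq2g-2$,
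$$2m-1\leq\beta(x)\leq\theta(x)<2m\,(1+4/n).$$
So $\beta(x)\to\infty$ and $\beta(x)/\theta(x)\to1$ as $m,n\to\infty$.

2. Let $M$ be the $(-2)$-surgery on $J$, and let $x$ be the non-zero element of $H_2(M;\Qq/\Zz)=\Zz/2$. By \cite{os3}, $HF^+(M)$ is computed by the cone of a map $\bigoplus_kA_k\to\bigoplus_kB_k$ of degree $-1$, where $k\in\Zz$. Each $A_k$ and $B_k$ is a tower $\Ff[U,U^{-1}]/U\Ff[U]$, and the lowest degree of $B_k$ is $\frac14-\frac12(k+1)^2$. The components of the map are $U^{V_k}:A_k\to B_k$ and $U^{V_{-k}}:A_k\to B_{k-2}$. The two $\Spinc$-structures correspond to even and odd $k$.

The cokernel is the same as for the unknot, so the correction terms are $\pm1/4$. Thus \eqref{NW} gives nothing, and Turaev's bound is at most $1/2$. The reduced homology is the kernel. Solving from large $\vert k\vert$ inwards, we find that it is $\bigoplus_k\Ff[U]/U^{V_{\vert k\vert}}$, with the $k$-th summand generated in degree $-\frac34-\frac12(\vert k\vert+1)^2$. Take $g=3m$ and the summand $k=m$. Lemma \ref{bars} applies with $\ell=m$ and $\delta=m+\frac12$. Hence
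$$\theta(x)\geq\beta(x)\geq m-1 .$$

\subsection{The constant $1/2$}\label{klein}
Let $W$ be the orientable twisted $I$-bundle over the Klein bottle. It fibers over $S^1$ with fiber an annulus $B$, and $\partial B$ consists of two coherently oriented copies of a curve $\lambda\subset\partial W$. The class of $\lambda$ is the element of order two in $H_1(W)=\Zz\oplus\Zz/2$.

Glue $W$ to a trefoil exterior so that $\lambda$ bounds the fiber $\Sigma$ of the latter. The resulting closed manifold fibers over $S^1$. Its fiber $F$ consists of $B$ and two copies of $\Sigma$, so it has genus two and $\Vert F\Vert=2$. Take $K=\lambda$. In $H_2(M,K)$ we have $\partial\Sigma=[K]$, $\partial B=2[K]$ and $F=B-2\Sigma$. For rational $t\in[0,\frac12]$, the class
$$(1-2t)\Sigma+tB=\Sigma+tF$$
presents $j(tF)$ and has norm at most $1-2t$. With \eqref{half}, this gives
$$\theta(j(tF))=\min(2t,1-2t).$$
So the lower bound in \eqref{half} is attained at every rational value of $\Vert y\Vert$ in $[0,1]$, and the radius $1/2$ is optimal.

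\subsection{Manifolds with the same Floer homology}

\begin{thm}\label{nofloer}
For every $n\geq1$ there are rational homology spheres $M_n,M_n'$ with the following properties. There are an isomorphism of their first homology groups and an equivariant bijection of their $\Spinc$-structures under which the absolutely graded modules $HF^+$ are isomorphic. For two corresponding classes $x,x'$ of order two,
$$\theta(x)\leq n-1,\qquad\theta(x')\geq2n-1 .$$
\end{thm}

\begin{proof}
The alternating knots $9_2$ and $7_4$ have Alexander polynomial $4t-7+4t^{-1}$ and signature $\pm2$. The first is a twist knot and bounds a punctured Klein bottle of slope $\pm4$ \cite[Section 6]{bw}. Choose mirror images so that this slope is $4$ and the signatures agree. Let $M_1,M_1'$ be the $4$-surgeries on $9_2$ and $7_4$. The knot Floer complex of an alternating knot is determined by its Alexander polynomial and signature \cite{pe}. By the surgery formula \cite{os3}, $M_1$ and $M_1'$ have the same Floer modules. By the K\"unneth formula, so do their $n$-fold connected sums $M_n$ and $M_n'$. Let $x,x'$ be the sums of the unique classes of order two in the summands.

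The manifold $M_1$ contains a Klein bottle. Tubing $n$ copies together gives $\theta(x)\leq n-1$, by Section \ref{two}.

By \cite[Theorem 1.1]{bw}, $M_1'$ is irreducible, atoroidal and not Seifert fibered. So it contains no projective plane or Klein bottle. The non-zero class $\omega\in H^1(M_1';\Ff)$ lifts to $\Zz/4$, so $\omega^2=0$. A surface dual to $\omega$ has $\chi\equiv\omega^3=0$ modulo $2$; compare \cite{bwo}. Hence every closed non-orientable surface in $M_1'$ has $\dim H_1(\,\cdot\,;\Ff)\geq4$.

Represent $x'$ by a closed surface as in Section \ref{two}. Its components missing $K$ are orientable, hence null-homologous. The remaining component $\Sigma$ represents $x'$, and $\dim H_1(\Sigma;\Ff)\leq2\theta(x')+2$. Surger $\Sigma$ along disks until it misses the connected sum spheres. This preserves its class and does not increase $\dim H_1(\Sigma;\Ff)$. Each summand now contains a non-orientable component. Therefore $4n\leq2\theta(x')+2$.
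\end{proof}

The case $n=1$ shows that the Floer modules do not even determine the zero set of $\theta$.

\subsection{A discontinuity}\label{disc}
As in \cite{tu}, each coset of the image of $j$ carries the topology induced from $H_2(M;\Qq)$.

\begin{thm}\label{jump}
There are a compact oriented 3-manifold $M$ with boundary and a convergent sequence $x_k\to x$ in $H_2(M;\Qq/\Zz)$ such that $\limsup\theta(x_k)\leq1$ and $\theta(x)\geq5/4$. Thus $\min(\theta,c)$ is discontinuous for every $c>1$.
\end{thm}

\begin{proof}
Let $Q$ be the exterior of a hyperbolic boundary link with four components. For instance, take a hyperbolic imitation of the trivial link \cite{ka}; the preimages of disjoint spanning disks give disjoint Seifert surfaces. Denote the boundary tori by $T_+,T_-,T_1,T_2$. Let $F_\pm\subset Q$ be disjoint connected Seifert surfaces with $\partial F_\pm\subset T_\pm$.

For $i=1,2$, glue a copy $W_i$ of the manifold $W$ of Section \ref{klein} to $T_i$, so that its curve $\lambda_i$ is not a longitude bounding in $Q$. Call the result $Y$. All linking numbers of the link vanish, so
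$$H_1(Y)=\Zz^2\oplus G_1\oplus G_2 ,$$
where $\Zz^2$ is generated by the meridians in $T_\pm$, and $G_i$ is the quotient of $H_1(W_i)$ by an element of infinite order. In particular $\lambda_i\neq0$ in $G_i$.

Glue $T_+$ to $T_-$, matching meridians and longitudes up to sign, to get a closed oriented manifold $\widehat M$. It contains a non-separating torus $T=T_\pm$ and a closed orientable surface $F=F_+\cup F_-$. Since $Q$ is hyperbolic, $\widehat M$ is irreducible and each incompressible torus in it is isotopic to $T$, $T_1$ or $T_2$.

Join $W_1$ to $W_2$ by an arc $\gamma$ which misses $F$ and crosses $T$ once. Let $M$ be a regular neighborhood of $T\cup F\cup W_1\cup W_2\cup\gamma$. The torus $T$ separates $M$, with $W_1$ and $W_2$ on opposite sides. Let $x_0$ be the sum of the classes of the core Klein bottles of $W_1$ and $W_2$. Set
$$x=x_0+j(T/4),\qquad x_k=x+j(F/4k).$$

Tubing the Klein bottles along $\gamma$ gives a presentation of $x_0$, of norm at most $1$, whose knot misses $F$. So $\theta(x_0+j(F/4k))\leq1+\chi_-(F)/4k$. A Dehn twist of $M$ along $T$ in the meridional direction fixes $x_0$ and $[T]$, and takes $[F]$ to $[F]+[T]$. Its $k$-th power takes $x_0+j(F/4k)$ to $x_k$. Hence $\limsup\theta(x_k)\leq1$.

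Since $4x=0$, by Lemma \ref{pres} it remains to exclude $\theta(x)\leq1$. In that case $x$ is represented by a simple folded surface $X$ in the interior of $M$ with $i_X=4$ and $\chi_-(X)\leq4$. Its knot $K$ represents $u=\lambda_1+\lambda_2$. From now on we compute exteriors, norms and Floer groups in $\widehat M$. Let $S=X\cap E$ have components $S_i$, and put $\phi=[S]/4$. Since $u\neq0$ in $H_1(\widehat M)$, the exterior $E$ is irreducible. It is not a solid torus.

A proper arc in $M$ with ends on opposite sides of $T$ has intersection $\pm1/4$ modulo $\frac12\Zz$ with $x$, so it meets $X$. It follows that every loop in $\widehat M-X$ has zero intersection number with $T$. By duality, $[T]=\sum_ic_i[S_i]$ in $H_2(E,\partial E;\Qq)$ for some $c_i\in\Qq$. For small rational $\varepsilon>0$, all coefficients $\frac14\pm\varepsilon c_i$ are positive, whence
\begin{equation}\label{flat}
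\Vert\phi+\varepsilon T\Vert_K+\Vert\phi-\varepsilon T\Vert_K\leq\tfrac12\chi_-(S)\leq2 .
\end{equation}

Suppose that some $\HFK(\s,a)$ is non-zero while $\langle c_1(\s),T\rangle\neq0$. Then $H(\s)=H(\s+u)=0$ by \eqref{adj}. All Alexander gradings in the support lie in $[-1,1]$, so Lemma \ref{inter} forces both $\HFK(\s,1)$ and $\HFK(\s,-1)$ to be non-zero. By \eqref{width}, for both signs,
$$\Vert\phi\pm\varepsilon T\Vert_K+1\geq2+\varepsilon\,\vert\langle c_1(\s),T\rangle\vert .$$
This contradicts \eqref{flat}. The equality case of \eqref{width} now gives $\Vert T\Vert_K=0$.

So $[T]$ is represented by tori missing $K$. One of them is non-separating, hence incompressible, hence isotopic to $T$. Thus $K$ can be isotoped off $T$ in $\widehat M$.

Consider the infinite cyclic cover of $\widehat M$ dual to $T$. It is a chain of copies $Y^{(n)}$ of $Y$, and its first homology is $\bigoplus_n(\Zz\oplus G_1^{(n)}\oplus G_2^{(n)})$. The manifold $M$ lifts, with $W_1$ and $W_2$ in adjacent copies. So a lift of $K$ represents $\lambda_1^{(n)}+\lambda_2^{(n\pm1)}$. This class does not come from a single copy of $Y$. Hence $K$ cannot be isotoped off $T$, a contradiction.
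\end{proof}

\section{Miscellaneous}\label{s:misc}

\subsection{Manifolds with boundary}
The function $\theta$ does not increase under inclusions. So Theorem \ref{main} gives a lower bound for a manifold with boundary through each embedding into a closed manifold. Theorem \ref{compare} is asserted only in the closed case.

Section 7.1 of \cite{tu} bounds $\theta$ from above using folded surfaces with several singular circles. We have not used that bound, and it should be read as a statement about closed manifolds. Its proof rearranges the closed components so that they do not separate the singular circles. This is impossible in Section \ref{disc}, where $T$ separates $M$ but is not null-homologous; the bound would there give $\theta(x)\leq1$.

\subsection{Open questions}
We do not know whether $\theta$ can be discontinuous on a closed manifold. By Theorem \ref{small}, this could happen only at a class with $\theta(x)\geq1$.

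Theorem \ref{nofloer} leaves open whether $\theta(x)=\beta(x)$ for every rational homology sphere and every class with $\theta(x)<1$.

Lemma \ref{pres} reduces the computation of $\theta(x)$ to a minimum over knots, but gives no bound on the complexity of a minimizing knot. Is there an algorithm computing $\theta(x)$?

\end{document}
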